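\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{question}{Question}[section]
\newtheorem{definition}[question]{Definition}
\newtheorem{theorem}[question]{Theorem}
\newtheorem{corollary}[question]{Corollary}
\newtheorem{lemma}[question]{Lemma}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}

\title{Covering Baire spaces by discrete sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip.525cm

\begin{abstract}
Write $\Delta(X)$ for the minimum size of a non-empty open subset of $X$. Spadaro proved that at least $\Delta(X)$ discrete sets are needed to cover an $\omega_1$-expandable Baire space $X$ which is either developable or a regular $\sigma$-space. We derive both results from one elementary lemma on neighbourhood assignments. The proof needs neither dense metrizable subspaces nor regularity, and so it also answers a question of Spadaro.
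\end{abstract}

\maketitle

\section{Introduction}

Spaces in this note are non-empty and $T_1$, and our terminology follows \cite{En} and \cite{G}. We write $dis(X)$ for the minimum size of a cover of $X$ by discrete subspaces, and $\Delta(X)$ for the minimum size of a non-empty open subset of $X$. The first of these functions comes from Juh\'asz and van Mill \cite{JM}. Juh\'asz and Szentmikl\'ossy \cite{JS} show that it is at least $2^\kappa$ on compact Hausdorff spaces all of whose points have character at least $\kappa\geq\omega$, and they raise the following problem.

\begin{question} \cite{JS}
Must a compact Hausdorff space $X$ satisfy $dis(X) \geq \Delta(X)$?
\end{question}

Spadaro \cite{S1} studies this inequality in Baire spaces. His main theorem \cite[Theorem 2.2]{S1} establishes it for those that are $\omega_1$-expandable and developable, and in \cite{S2} he applies the metric case to several classes of compacta. In \cite[Theorem 2.8]{S1}, whose statement he credits to the referee, developable spaces are replaced by regular $\sigma$-spaces. We know of no proofs of these two theorems other than the original ones.

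The proof of the main theorem in \cite{S1} sorts the points into countably many layers, shows that each layer is locally small, and passes to an open set in which one layer is dense. It then finds a large closed discrete set there by the pigeonhole principle, expands it, shrinks the expansion, and counts the fibres of a choice function. The result on $\sigma$-spaces is reduced to the metric case by means of a further theorem: a regular Baire $\sigma$-space contains a dense metrizable $G_\delta$ set (see \cite{vD}).

Here we expand first, and do so everywhere at once. If $dis(X)<\Delta(X)$, this gives each point $x$ a neighbourhood $U_x$ such that all the sets $\{x : p \in U_x\}$ are nowhere dense. From then on, discrete sets and cardinals play no role. Given a development, one formula defines countably many dense open sets with empty intersection. Given a $\sigma$-discrete network, one formula defines countably many nowhere dense sets covering $X$. The layers, the localization, the pigeonhole step and the metrizable subspace all disappear. So does regularity, which answers \cite[Question 2.10]{S1} in the negative.

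We keep two preliminary observations from \cite{S1}: $dis(X)$ may be assumed uncountable, and discrete sets split into countably many closed discrete ones. The idea of bounding a closure by an expansion is also taken from there (see \cite[Lemma 2.7]{S1}, due to the referee); it becomes the inclusion (\ref{twostep}) below. Treating a neighbourhood assignment as a relation, to be inverted and composed, is the point of view of Junnila \cite{Ju}, and related Baire-type properties of such relations are studied by Reznichenko \cite{R}. No result of these papers is assumed in our proofs.

\section{Generalized metric spaces}

For a cover $\G$ of $X$, let $st(x,\G)$ be the union of the members of $\G$ containing $x$. Thus $p \in st(x,\G)$ exactly when $x \in st(p,\G)$. The space $X$ is \emph{developable} if it has a \emph{development}, that is, open covers $\G_n$ ($n \in \omega$) such that the sets $st(x,\G_n)$ form a base at each point $x$. A set is \emph{$\sigma$-closed discrete} if it is a countable union of closed discrete subsets of $X$.

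\begin{definition} \cite{S1}
A space $X$ is \emph{$\kappa$-expandable} if for each closed discrete $D \subset X$ there are open sets $U_x \ni x$ $(x \in D)$ such that $|\{x \in D : p \in U_x\}| \leq \kappa$ for all $p \in X$.
\end{definition}

All the counting is done in the following lemma.

\begin{lemma} \label{key}
Let $X$ be an $\omega_1$-expandable Baire space whose discrete subsets are $\sigma$-closed discrete. If $dis(X)<\Delta(X)$, then there are open sets $U_x \ni x$ $(x \in X)$ such that
$$R(p)=\{x \in X : p \in U_x\}$$
is nowhere dense for every $p \in X$.
\end{lemma}

\begin{proof}
Put $\kappa=dis(X)$. As $\Delta(X)>1$, there are no isolated points, so discrete sets are nowhere dense and the Baire property gives $\kappa \geq \omega_1$. Partition $X$ into at most $\kappa$ closed discrete sets and expand each of them. This defines $U_x$ for all $x$, and $|R(p)| \leq \kappa \cdot \omega_1=\kappa$ for all $p$. If $y \in \overline{R(p)}$, then $U_y$ contains some $x \in R(p)$. Hence
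\begin{equation} \label{twostep}
\overline{R(p)} \subset \bigcup_{x \in R(p)} R(x).
\end{equation}
The right side has at most $\kappa<\Delta(X)$ points, so its interior is empty.
\end{proof}

\begin{theorem}[Spadaro] \label{dev}
Every $\omega_1$-expandable developable Baire space $X$ satisfies $dis(X) \geq \Delta(X)$.
\end{theorem}

\begin{proof}
Let $\{\G_n : n \in \omega\}$ be a development. A discrete set $D$ is the union of the sets $\{x \in D : st(x,\G_n) \cap D=\{x\}\}$, and the $n$th of these is closed discrete, since no member of $\G_n$ contains two of its points. So if $dis(X)<\Delta(X)$, we can take $U_x$ and $R(p)$ as in Lemma \ref{key}. The open set
$$O_n=\bigcup_{p \in X} \left( st(p,\G_n) \setminus \overline{R(p)} \right)$$
is dense, because each $p$ is in the closure of the term indexed by $p$. Pick $x \in \bigcap_{n} O_n$, then $n$ with $st(x,\G_n) \subset U_x$, and then $p$ with $x \in st(p,\G_n) \setminus \overline{R(p)}$. Now $p \in st(x,\G_n) \subset U_x$, so $x \in R(p)$, a contradiction.
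\end{proof}

Collectionwise Hausdorff spaces are $1$-expandable by definition. Meta-Lindel\"of spaces are $\omega$-expandable: given a non-empty closed discrete set $D$, take a point-countable open refinement of $\{(X \setminus D) \cup \{x\} : x \in D\}$ and choose a member $U_x \ni x$ for each $x \in D$. These members are distinct, since $U_x \cap D=\{x\}$.

\begin{corollary}[Spadaro]
If a developable Baire space $X$ is collectionwise Hausdorff or meta-Lindel\"of, then $dis(X) \geq \Delta(X)$. This includes all Baire metric spaces.
\end{corollary}

We turn to \emph{$\sigma$-spaces}. These are the spaces having discrete families $\N_n$ ($n \in \omega$) whose union $\N$ is a \emph{network}: whenever $U$ is a neighbourhood of $x$, some $N \in \N$ satisfies $x \in N \subset U$. The members of $\N$ need not be closed. For regular spaces the next result is \cite[Theorem 2.8]{S1}.

\begin{theorem} \label{sig}
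Every $\omega_1$-expandable Baire $\sigma$-space $X$ satisfies $dis(X) \geq \Delta(X)$.
\end{theorem}

\begin{proof}
Let $\N=\bigcup_{n} \N_n$ be as above, with $\emptyset \notin \N$. A discrete set $D$ is the union of the sets $\{x \in D : N \cap D=\{x\} \text{ for some } N \in \N_n\}$, and these are closed discrete because each $\N_n$ is a discrete family. So if $dis(X)<\Delta(X)$, we can take $U_x$ and $R(p)$ as in Lemma \ref{key}. Choose a point $p_N$ in each $N \in \N$. The set
$$E_n=\bigcup_{N \in \N_n} \left( N \cap R(p_N) \right)$$
is nowhere dense, being the union of a discrete family of nowhere dense sets. For any $x$ there is $N \in \N$ with $x \in N \subset U_x$, and then $x \in N \cap R(p_N)$. So the sets $E_n$ cover the Baire space $X$, a contradiction.
\end{proof}

Question 2.10 of \cite{S1} asks for a non-regular counterexample to the following statement.

\begin{corollary}
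If a Baire $\sigma$-space $X$ is collectionwise Hausdorff or meta-Lindel\"of, then $dis(X) \geq \Delta(X)$.
\end{corollary}

Expandability was used only to obtain $|R(p)| \leq \kappa$ in Lemma \ref{key}. Since $\kappa \cdot \kappa=\kappa$, the same proofs give Theorems \ref{dev} and \ref{sig} for $dis(X)$-expandable spaces, which recovers a refinement noted in \cite{S1}. Some hypothesis of this kind is needed: Spadaro constructs a regular Baire $\sigma$-space in ZFC, and consistently a normal Baire Moore space, with $dis(X)<\Delta(X)$ \cite[Examples 3.2 and 3.5]{S1}.

\begin{thebibliography}{9}

\bibitem{vD} E. K. van Douwen, \emph{An unbaireable stratifiable space}, Proc. Amer. Math. Soc. \textbf{67} (1977), 324--326.

\bibitem{En} R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{G} G. Gruenhage, \emph{Generalized metric spaces}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 423--501.

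\bibitem{JM} I. Juh\'asz and J. van Mill, \emph{Covering compacta by discrete subspaces}, Topology Appl. \textbf{154} (2007), 283--286.

\bibitem{JS} I. Juh\'asz and Z. Szentmikl\'ossy, \emph{A strengthening of the \v Cech--Pospi\v sil theorem}, Topology Appl. \textbf{155} (2008), 2102--2104.

\bibitem{Ju} H. J. K. Junnila, \emph{Neighbornets}, Pacific J. Math. \textbf{76} (1978), 83--108.

\bibitem{R} E. Reznichenko, \emph{Classes of Baire spaces defined by semi-neighborhoods of the diagonal}, arXiv:2203.09389.

\bibitem{S1} S. Spadaro, \emph{Covering by discrete and closed discrete sets}, Topology Appl. \textbf{156} (2009), 721--727. Statement numbers refer to arXiv:0809.1872.

\bibitem{S2} S. Spadaro, \emph{A note on discrete sets}, Comment. Math. Univ. Carolin. \textbf{50} (2009), 463--475.

\end{thebibliography}

\end{document}
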